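\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usetikzlibrary{shapes.geometric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cP}{\ensuremath{\mathtt{P}}}
\newcommand{\NP}{\ensuremath{\mathtt{NP}}}
\newcommand{\coNP}{\ensuremath{\mathtt{coNP}}}
\newcommand{\PSPACE}{\ensuremath{\mathtt{PSPACE}}}
\newcommand{\EXPTIME}{\ensuremath{\mathtt{EXPTIME}}}
\newcommand{\vr}{v_{\mathrm R}}
\newcommand{\vs}{v_{\mathrm S}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\ein}{\mathsf{in}}
\newcommand{\eout}{\mathsf{out}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{Ord}

\title{Tight Bounds for Reachability Switching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding the winner of a reachability switching game. The two-player case is \EXPTIME-complete, even when each player controls a single vertex. The explicit zero-player case, also known as \textsc{Arrival}, is \cP-hard, even when the graph is a path. The recent polynomial-time algorithm of Fan and Kim extends to succinct switching orders, so the zero-player case is \cP-complete in both representations. These results confirm the two conjectures of Fearnley, Gairing, Mnich, and Savani. They also settle the complexity of several stochastic variants of the game.
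\end{abstract}

\section{Introduction}

A \emph{switching vertex} forwards a token to the entries of a fixed list in rotation. In the long run it divides the traffic as a random vertex would, but it uses no randomness. Dohrau et al.~\cite{DGKMW17} asked how hard it is to predict whether a token in a graph of such vertices ever reaches a given target, and they named this problem \textsc{Arrival}. Fearnley, Gairing, Mnich, and Savani~\cite{FGMS21} added vertices owned by a reachability player, who wants the token to reach the target, and by a safety player, who does not. The resulting \emph{reachability switching games} with zero, one, and two players are deterministic counterparts of Markov chains, Markov decision processes, and simple stochastic games.

Fearnley et al.\ proved that the one-player case is \NP-complete, and they left two gaps. For two players they obtained \PSPACE-hardness and containment in \EXPTIME, and they conjectured that the lower bound could be raised. For zero players they obtained \cP-hardness only for \emph{succinct} games, whose lists are compressed and may be exponentially long. They conjectured that \emph{explicit} zero-player games, whose lists are written out, are \cP-complete. Fan and Kim~\cite{FK26} recently supplied the upper bound in this second conjecture. To our knowledge, both lower bounds have remained open.

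\paragraph{Our contribution.}
We prove both lower bounds, and thereby obtain the complete classification in Table~\ref{tab:summary}.

Our first main result is that two-player games are \EXPTIME-complete. In particular, they cannot be solved in polynomial time. The lower bound needs only \emph{one vertex for each player}. We also show that one vertex is enough for \NP-hardness when the reachability player plays alone, and for \coNP-hardness when the safety player plays alone. So the complexity of the problem depends on which players are present, and not on how many vertices they own.

Our second main result is that explicit zero-player games are \cP-hard under logspace reductions. This holds even if the graph is a \emph{path}, with the two possible outcomes at its ends. For the matching upper bound in the succinct model, we observe that the algorithm of Fan and Kim can be run directly on compressed lists. The algorithm and the ideas behind it are theirs, and we include a proof because their theorem covers only explicit games.

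On general graphs, all of our lower bounds hold when every list has length two. Hence \textsc{Arrival}, in its original form, is \cP-complete.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
\textbf{Players} & \textbf{Previously known} & \textbf{This paper (explicit and succinct)}\\
\midrule
None & explicit: $\mathtt{PL}$- and $\mathtt{CC}$-hard \cite{Man21}, in \cP\ \cite{FK26} & \cP-complete, even on paths\\
 & succinct: \cP-hard, in $\mathtt{UEOPL}$ \cite{FGMS21} & (Thms.~\ref{thm:phard} and \ref{thm:inp})\\
\midrule
Reachability & \NP-complete \cite{FGMS21} & \NP-complete, even with one vertex\\
 & & (Thm.~\ref{thm:one})\\
\midrule
Safety & explicit: \coNP-complete \cite{Web22} & \coNP-complete, even with one vertex\\
 & & (Thm.~\ref{thm:one})\\
\midrule
Both & \PSPACE-hard, in \EXPTIME\ \cite{FGMS21} & \EXPTIME-complete, even with\\
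 & & one vertex each (Thm.~\ref{thm:two})\\
\bottomrule
\end{tabular}
\caption{The complexity of deciding whether the reachability player wins.}
\label{tab:summary}
\end{table}

\paragraph{Related work.}
\textsc{Arrival} was placed in $\NP\cap\coNP$ by Dohrau et al.~\cite{DGKMW17}, and in $\mathtt{UP}\cap\mathtt{coUP}$ by G\"artner et al.~\cite{GHHKMS18}. A subexponential algorithm followed~\cite{GHH21}. Haslebacher~\cite{Has25} reduced the problem to finding a fixed point of an $\ell_1$-contraction, and Fan and Kim~\cite{FK26} solve this fixed point problem exactly. Chen and Daskalakis~\cite{CD26} have since treated general $\ell_1$-contractions in a real-arithmetic model. The strongest previous lower bounds for explicit games are due to Manuell~\cite{Man21}. Hardness for \cP\ was known only for generalisations, such as succinct games~\cite{FGMS21} and recursive games~\cite{Web23}.

For two players, Ani et al.~\cite{ADHL20} showed that \PSPACE-hardness holds for specific fixed gadgets. Webster~\cite{Web22} added random vertices to the model, and left several of the resulting problems between \PSPACE\ and \EXPTIME. We show in Corollary~\ref{cor:stoch} that these problems are \EXPTIME-complete.

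Our constructions draw on several known ideas. Small gadgets that count to exponentially large numbers appear in~\cite{FGMS21}. The number that we call the limit of a counter is a \emph{return flow} in the sense of Auger, Coucheney, and Duhaz\'e~\cite{ACD22}, who used return flows to solve tree-like instances in polynomial time. Storing bits in residues modulo small primes goes back at least to Stockmeyer and Meyer~\cite{SM73}. Our encoding of a Turing machine by vectors is a version of the standard Petri net encoding~\cite{JLL77}. Removing control states from a counter game, by making illegal moves punishable, is also the approach that Arul and Reichert~\cite{AR13} take for robot games.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the games and builds the counters used in all of our reductions. Section~\ref{sec:one} treats one-player games, and its reduction is a simple model for the two-player reduction in Section~\ref{sec:two}. Section~\ref{sec:zero} gives the lower and upper bounds for zero-player games, and can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:fw} lists some remaining questions.

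\section{Preliminaries}
\label{sec:prelim}

A \emph{reachability switching game} (RSG) is played on a finite directed graph $(V,E)$ with a source $s$ and a target $t$. Vertices with no outgoing edges are called \emph{sinks}, and $t$ is a sink. Every other vertex is a \emph{reachability vertex}, a \emph{safety vertex}, or a \emph{switching vertex}. Each switching vertex $v$ has a \emph{switching order} $\ord(v)$. This is a finite sequence of successors of $v$, in which each successor appears at least once.

A token starts at $s$. At a reachability or safety vertex, the corresponding player moves it along an edge, with full knowledge of the play so far. On its $j$th visit to a switching vertex $v$, the token moves to the $j$th entry of the infinite repetition of $\ord(v)$. The reachability player wins if the token reaches $t$, and the safety player wins otherwise. A \emph{state} consists of the position of the token together with the current position in each switching order. Our constructions have one sink besides $t$, which we call $\fail$.

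We use the following upper bounds. The two representations are described below.

\begin{thm}[Fearnley et al.~\cite{FGMS21}]
\label{thm:known}
Deciding whether the reachability player wins an explicit or succinct RSG is in \EXPTIME. For games with no safety vertices, it is in \NP.
\end{thm}

\paragraph{The representation of the switching order.}
An \emph{explicit} RSG lists every entry of every switching order. A \emph{succinct} RSG gives each order as a sequence of \emph{runs} $(u,c)$. Such a run stands for $c\ge1$ consecutive copies of $u$, where $c$ is written in binary. Lower bounds for explicit games therefore apply to succinct games, and upper bounds transfer in the other direction.

An RSG is \emph{binary} if every switching order has length two. \textsc{Arrival} is the problem of solving binary zero-player games. The following transformation is standard; see for example~\cite{Web22}.

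\begin{lem}
\label{lem:binary}
An explicit RSG can be transformed in logarithmic space into a binary RSG with the same winner and the same reachability and safety vertices.
\end{lem}

\begin{proof}
Let $\ord(v)=\langle u_0,\dots,u_{\ell-1}\rangle$, and let $k\ge1$ be minimal with $2^k\ge\ell$. Replace $v$ by a complete binary tree with $k$ levels of switching vertices, each of which alternates between its two outgoing edges. Repeated passes from the root use the $2^k$ exits of the tree in a fixed cyclic order: pass number $j=0,1,\dots$ follows the binary digits of $j$, starting with the least significant. Connect exit $j$ to $u_j$ if $j<\ell$, and to the root otherwise. Seen from outside, the tree behaves exactly as $v$ did.
\end{proof}

\paragraph{Counters.}
A \emph{counter} is a gadget of switching vertices with one entry point and two exits, called \emph{return} and \emph{overflow}. It has \emph{limit} $N\ge1$ if, when the token is sent in repeatedly, it leaves by the return exit the first $N-1$ times and by the overflow exit the $N$th time. The overflow exit will always lead to a sink, so later behaviour is irrelevant. The gadget with no vertices, whose entry point is the overflow sink, has limit $1$. In switching orders, the name of a counter stands for its entry point.

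Let $K$ be a counter, let $q\ge1$, and let $\eps:\mathbb Z_q\to\{-1,0,1\}$. The \emph{extension of $K$ by $\eps$} has one additional switching vertex $v$, which is its entry point. The return exit of $K$ is connected to $v$. The vertex $v$ has an edge $\ein$ to the entry point of $K$, and an edge $\eout$, which is the new return exit. Its order is the concatenation $B_1B_2\cdots B_q$, where
\[
B_j=\begin{cases}
\langle\ein,\eout,\eout\rangle&\text{if }\eps(j\bmod q)=-1,\\
\langle\eout,\ein,\eout\rangle&\text{if }\eps(j\bmod q)=0,\\
\langle\eout,\eout,\ein\rangle&\text{if }\eps(j\bmod q)=1.
\end{cases}
\]

\begin{lem}
\label{lem:extend}
If $K$ has limit $N$, then its extension by $\eps$ has limit $2N+\eps(N\bmod q)$.
\end{lem}

\begin{proof}
The first $N-1$ uses of $\ein$ bring the token back to $v$, and the $N$th causes an overflow. In the infinite repetition of $\ord(v)$, the $N$th occurrence of $\ein$ lies in the $N$th block. It is therefore preceded by $2(N-1)+1+\eps(N\bmod q)$ occurrences of $\eout$. Each of these ends one use of the extended counter, and the next use overflows.
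\end{proof}

Start from the counter with limit $1$, and extend it by constant functions that spell out the binary digits of $N$ after the leading one. This gives the following.

\begin{cor}
\label{cor:counter}
Given $N\ge1$ in binary, an explicit counter with limit $N$ and $\lfloor\log_2N\rfloor$ vertices can be constructed in logarithmic space.
\end{cor}

Note that a counter built by repeated extension is a path. Each of its vertices has edges only to its two neighbours.

\section{One-player reachability switching games}
\label{sec:one}

In this section only one of the two players owns any vertices.

\subsection{Containment in \coNP}

Theorem~\ref{thm:known} covers the reachability player. For the safety player, Webster~\cite{Web22} gave a \coNP\ upper bound for explicit games. The same kind of argument applies to succinct games.

\begin{lem}
\label{lem:conp}
Deciding whether the reachability player wins an explicit or succinct RSG with no reachability vertices is in \coNP.
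\end{lem}

\begin{proof}
Call a set $X\subseteq V\setminus\{t\}$ a \emph{trap} if it contains all successors of each of its switching vertices, and some successor of each of its safety vertices. The union $W$ of all traps is a trap, and it can be computed in polynomial time by repeatedly deleting vertices that violate these conditions.

Once the token is in $W$, the safety player can keep it there. Conversely, consider a play that avoids $t$. If it is finite, then its last vertex forms a trap. If it is infinite, then the vertices that it visits infinitely often form a trap. So the safety player wins if and only if some play reaches $W$. After merging $W$ into a new target, this is a game with only a reachability player, and Theorem~\ref{thm:known} puts it in \NP.
\end{proof}

\subsection{Hardness with one vertex}

We reduce from exact cover by 3-sets, which is \NP-complete~\cite{GJ79}. We are given a set $U$ of size $3m$ and a nonempty family $\mathcal F$ of three-element subsets of $U$, and we must decide whether $m$ of these sets partition $U$.

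\paragraph{The construction.}
There is a counter $K_u$ with limit $2$ for each $u\in U$, and a counter $K_*$ with limit $m+1$. All of them overflow to $\fail$. Each set $F=\{a,b,c\}\in\mathcal F$ is a switching vertex with order $\langle K_*,K_a,K_b,K_c\rangle$. The source is the only reachability vertex $\vr$, and it has an edge to every $F\in\mathcal F$. All of the counters above return to a \emph{clock}. This is a counter with limit $4m$ that returns to $\vr$ and overflows to $t$.

\begin{lem}
\label{lem:x3c}
The reachability player wins if and only if there is an exact cover.
\end{lem}

\begin{proof}
The player wins exactly when he can make $4m$ moves without overflowing $K_*$ or any $K_u$. Given an exact cover, he does so by choosing each of its sets four times.

Conversely, suppose that he wins, and that he chooses $F$ exactly $n_F$ times. Then $\sum_Fn_F=4m$. The counter $K_*$ is entered $\sum_F\lceil n_F/4\rceil$ times, and this number is at most $m$. Hence every $n_F$ is a multiple of $4$, and the player has completed $m$ passes through the orders of the sets. No $K_u$ is entered twice, so these $m$ sets are pairwise disjoint.
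\end{proof}

Every play of this game ends at $t$ or at $\fail$. So we obtain the complementary problem by giving $\vr$ to the safety player and exchanging the two sinks. Together with Theorem~\ref{thm:known} and Lemmas~\ref{lem:binary} and~\ref{lem:conp}, this proves the following.

\begin{thm}
\label{thm:one}
Deciding whether the reachability player wins an explicit or succinct RSG is \NP-complete if there are no safety vertices, and \coNP-complete if there are no reachability vertices. Both lower bounds hold for binary games in which the remaining player owns one vertex.
\end{thm}

\section{Two-player reachability switching games}
\label{sec:two}

\subsection{Vector games}

We will reduce from an intermediate game. A \emph{vector game} consists of
\begin{itemize}
\item a nonempty finite set $P$ of \emph{places} and an initial vector $x_0\in\{0,1\}^P$,
\item three sets $D_0,D_1,D_2\subseteq\{-1,0,1\}^P$ of vectors, each with coordinate sum $0$, and
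\item a number of rounds $T\ge1$, written in binary.
\end{itemize}
The position is a vector $x\in\mathbb N^P$, which is initially $x_0$. In each round the reachability player names some $h\in\{0,1,2\}$. The safety player must then choose $d\in D_h$ with $x+d\ge0$, and the position becomes $x+d$. The reachability player wins if the safety player is unable to move in one of the first $T$ rounds. Otherwise the safety player wins.

\begin{lem}
\label{lem:vector}
Deciding the winner of a vector game is \EXPTIME-hard.
\end{lem}

\begin{proof}
Every language in \EXPTIME\ is accepted by an alternating Turing machine that uses polynomial space~\cite{CKS81}. Fix such a machine and an input. By standard normalisations, we may assume the following. There is one tape, and the head moves at every step and stays within cells $1,\dots,m$, where $m$ is polynomial in the input length. Accepting states have no instructions. Every other state is existential or universal, and has two (possibly equal) instructions for each scanned symbol. Instead of rejecting, the machine runs forever. Thus the input is accepted if and only if the existential player can force an accepting state.

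We use a place $(i,\gamma)$ for each cell $i$ and symbol $\gamma$, and a place $(i,\gamma,q)$ for each cell, symbol, and state. Consider a configuration with tape contents $\gamma_1\cdots\gamma_m$, state $q$, and the head at cell $i$. We encode it by the 0--1 vector whose ones are at $(i,\gamma_i,q)$ and at $(j,\gamma_j)$ for $j\ne i$. The vector $x_0$ encodes the initial configuration.

Take an instruction that, in state $q$ and scanning $\gamma$, writes $\gamma'$, enters $q'$, and moves by $\delta\in\{-1,1\}$. For each pair of cells $i$ and $j=i+\delta$, and each symbol $\eta$, create the vector
\[
d=-e_{(i,\gamma,q)}-e_{(j,\eta)}+e_{(i,\gamma')}+e_{(j,\eta,q')},
\]
where $e_p$ is the unit vector of place $p$. The four places are distinct. If $q$ is universal, we put $d$ in all three sets. If $q$ is existential, we put the vectors of the first instruction in $D_0$, and those of the second in $D_1$ and $D_2$.

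Let $x$ encode a reachable configuration. Then $x+d\ge0$ holds exactly when $d$ describes an instruction being applied to this configuration, and in that case $x+d$ encodes the result. So the reachability player picks the instruction in existential states, the safety player picks it in universal states, and the safety player is unable to move exactly in accepting states. There are at most $2^{|P|}$ configurations. Hence, if an accepting state can be forced, then it can be forced in fewer than $2^{|P|}$ steps, and we can take $T=2^{|P|}$.
\end{proof}

\subsection{\EXPTIME-hardness}

Fix a vector game. We will simulate it by an explicit RSG with one reachability vertex $\vr$ and one safety vertex $\vs$.

\paragraph{Overview.}
The game has a counter for each place. Each counter has an allowance of one use per round, and the value $x(p)$ is stored as the unused allowance of the counter for $p$. We never test this value directly. Instead, if a counter ever exceeds its allowance, the reachability player can use it once in every remaining round. The debt can then never be repaid, and the counter overflows before time runs out. If he picks a counter that is not in debt, the safety player can cancel the move.

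The difficulty is that a move of the vector game affects many counters. Once the token has entered a shared counter, its route no longer records where it came from. We therefore hand the token back to the safety player after each use of a counter, and rely on him to continue the move that he started. Three extra counters ensure that he loses if he does not. The construction is shown in Figure~\ref{fig:two}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
 box/.style={draw,minimum width=2.5cm,minimum height=0.8cm}]
\node[draw,minimum size=0.8cm] (r) at (0,1.9) {$\vr$};
\node[box] (k) at (0,0) {counters $K_p$};
\node[box] (w) at (0,-1.9) {word vertices};
\node[box] (c) at (4.5,1.9) {clock};
\node[draw,circle,minimum size=0.8cm] (z) at (4.5,0) {$z$};
\node[draw,regular polygon,regular polygon sides=3,inner sep=1pt] (s) at (4.5,-1.9) {$\vs$};
\node (t) at (-3.6,0) {$t$};
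\node (f) at (8.2,1.9) {$\fail$};
\draw[->] (r)--(k);
\draw[->] (w)--(k);
\draw[->] (s)--(w);
\draw[->] (k)--node[above]{return}(z);
\draw[->] (k)--node[above]{overflow}(t);
\draw[->] (z)--node[right]{$1,\dots,\ell$}(s);
\draw[->] (z)--node[right]{$\ell+1$}(c);
\draw[->] (c)--node[above]{return}(r);
\draw[->] (c)--node[above]{overflow}(f);
\end{tikzpicture}
\caption{The two-player construction. The token starts at $\vr$.}
\label{fig:two}
\end{figure}

\paragraph{The counters.}
Let $k_0,k_1,k_2$ be three new symbols, which we call \emph{keys}. Let $Q=P\cup\{k_0,k_1,k_2\}$, and extend $x_0$ to $Q$ by setting it to $0$ on the keys. For each $p\in Q$ we use Corollary~\ref{cor:counter} to build a counter $K_p$ with limit
\[
T+x_0(p)+1.
\]
It overflows to $t$, and it returns to a switching vertex $z$. The vertex $\vr$ is the source, and it has an edge to $K_p$ for every $p\in Q$.

\paragraph{The word vertices.}
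Let $\ell=|P|+2\ge3$. We define two kinds of words over $Q$.
\begin{itemize}
\item For $h\in\{0,1,2\}$ and $d\in D_h$, the \emph{move word} $w_{h,d}$ consists of the two keys other than $k_h$, followed by $1-d(p)$ copies of each $p\in P$.
\item For $p\in P$, the \emph{repair word} $w_p$ consists of all three keys, followed by one copy of each place other than $p$.
\end{itemize}
Every word has length $\ell$, since the vectors $d$ have coordinate sum $0$. Moreover, every word begins with two keys. For each word we create a switching vertex, whose order is that word with each letter $p$ replaced by $K_p$. The vertex $\vs$ has an edge to each of these word vertices.

\paragraph{The clock.}
The order of $z$ consists of $\ell$ copies of $\vs$, followed by a counter called the \emph{clock}. The clock has limit $T$, returns to $\vr$, and overflows to $\fail$.

Thus the game proceeds in rounds. In each round the reachability player enters one counter $K_p$ of his choice. The safety player then makes $\ell$ moves. Each of these selects a word vertex, and enters the counter given by the next letter of that word. The reachability player wins if and only if some $K_p$ overflows during the first $T$ rounds.

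\paragraph{Correctness.}
We define the \emph{slack} of $p\in Q$ after round $i\ge0$ to be
\[
y_i(p)=x_0(p)+i-(\text{the number of entries to $K_p$ in rounds }1,\dots,i).
\]

\begin{lem}
\label{lem:debt}
If $y_i(p)<0$ for some $p\in Q$ at the end of round $i$, then the reachability player can win.
\end{lem}

\begin{proof}
The counter $K_p$ has been entered at least $x_0(p)+i+1$ times. The reachability player chooses it in each of the remaining $T-i$ rounds. Unless $t$ is reached earlier, this brings the total to $T+x_0(p)+1$, which is the limit of $K_p$.
\end{proof}

We say that the state at the end of a round \emph{represents} $x\in\mathbb N^P$ if every word vertex is at the start of its order, every key has slack $0$, and every $p\in P$ has slack $x(p)$. The initial state represents $x_0$. The next lemma shows that the safety player cannot mix different words.

\begin{lem}
\label{lem:forced}
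Suppose that a round starts in a state that represents $x$, that the reachability player chooses the key $k_h$, and that the round is completed with no negative slack. Then the resulting state represents $x+d$ for some $d\in D_h$ with $x+d\ge0$.
\end{lem}

\begin{proof}
The keys begin with slack $0$, so each of them is entered at most once in this round. Hence the $\ell$ moves of the safety player enter keys at most twice in total, and they never enter $k_h$.

These moves read a prefix of each word that is used, and every word begins with two keys. If three or more words are used, then at least three keys are read. If exactly two words are used, then one of them is used at least twice because $\ell\ge3$, and again at least three keys are read. So only one word is used, and it is read in full.

This word does not contain $k_h$, so it is a move word $w_{h,d}$ with $d\in D_h$. Each key is therefore entered exactly once in the round, and each $p\in P$ is entered $1-d(p)$ times. The slack of $p$ becomes $x(p)+d(p)$, which is nonnegative by assumption.
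\end{proof}

We can now show that each player can transfer a winning strategy from the vector game.

\begin{lem}
\label{lem:reach}
If the reachability player wins the vector game, then he wins the RSG.
\end{lem}

\begin{proof}
He chooses $k_h$ whenever his strategy in the vector game names $h$. By Lemma~\ref{lem:forced}, each round either reaches $t$, or ends with a negative slack, or simulates a legal round of the vector game. His strategy is winning, so the last case cannot occur in all $T$ rounds. In the second case he wins by Lemma~\ref{lem:debt}.
\end{proof}

\begin{lem}
\label{lem:safe}
If the safety player wins the vector game, then he wins the RSG.
\end{lem}

\begin{proof}
He maintains a play of the vector game that follows his winning strategy, and he ensures that the state after each round represents the current position $x$ of that play.

If the reachability player chooses a place $p$, then the safety player uses $w_p$ for all $\ell$ moves. Every counter is entered exactly once in this round, so the state still represents $x$. If the reachability player chooses $k_h$, then the safety player takes the reply $d\in D_h$ given by his strategy, and uses $w_{h,d}$ for all $\ell$ moves. The state then represents $x+d\ge0$. Such a reply always exists, because at most $T$ rounds of the vector game are simulated.

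In both cases, the moves up to the end of round $i\le T$ enter $K_p$ at most $x_0(p)+i$ times, which is below its limit. So no $K_p$ overflows, and the play ends at $\fail$.
\end{proof}

The vector game has a finite number of rounds, so one of the players wins it. The RSG is explicit and can be built in polynomial time, since each counter has $O(\log T)$ vertices. Combining Lemmas~\ref{lem:vector}, \ref{lem:reach}, and~\ref{lem:safe} with Lemma~\ref{lem:binary} and Theorem~\ref{thm:known} gives our first main result.

\begin{thm}
\label{thm:two}
Deciding the winner of an explicit or succinct two-player RSG is \EXPTIME-complete. The lower bound holds for binary games in which each player owns one vertex and every play is finite.
\end{thm}

\subsection{Games with random vertices}

Webster~\cite{Web22} considers explicit RSGs that may also contain \emph{random vertices}, where the successor is drawn from a given rational distribution. The \emph{value} of such a game is the probability of reaching $t$ under optimal play. Webster shows that each of the following problems is \PSPACE-hard and in \EXPTIME.

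\begin{cor}
\label{cor:stoch}
For games with switching and random vertices, the following problems are \EXPTIME-complete.
\begin{enumerate}
\item With only the reachability player: whether the value is $1$, and whether it exceeds $1/2$.
\item With only the safety player: whether the value is positive, and whether it exceeds $1/2$.
\item With both players: whether the value is $1$, and whether it is positive.
\end{enumerate}
\end{cor}

\begin{proof}
Item 3 follows directly from Theorem~\ref{thm:two}. Let $G$ be the game in Figure~\ref{fig:two}.

For item 1, make $\vs$ a uniform random vertex, and let $g$ be its out-degree. This vertex is visited at most $\ell T$ times. So the value is $1$ if the reachability player wins $G$, and it is at most $1-g^{-\ell T}$ otherwise. To obtain the threshold $1/2$, let $N=g\ell T$, so that $2^{-N}\le g^{-\ell T}$. Add a fair coin that leads either to $\fail$ or to a counter with limit $N$, which returns to the coin and overflows to $t$. This gadget reaches $t$ with probability $2^{-N}$. A new source chooses uniformly between the gadget and the game. The resulting value exceeds $1/2$ if and only if the reachability player wins $G$.

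For item 2, make $\vr$ a uniform random vertex instead. The value is at least $|Q|^{-T}$ if the reachability player wins $G$, and it is $0$ otherwise. For the threshold $1/2$, add a new source that chooses uniformly between $t$ and the game.
\end{proof}

\section{Zero-player reachability switching games}
\label{sec:zero}

In this section neither player owns any vertices, so the game has a unique play.

\subsection{Explicit zero-player games are \cP-hard}

We reduce from the circuit value problem. The input is a sequence of gates $g_1,\dots,g_m$, each of which is either a constant or the NAND of two earlier gates. Deciding whether $g_m$ evaluates to true is \cP-complete under logspace reductions~\cite{Lad75,GHR95}.

\paragraph{Overview.}
We store the values of all gates in one number, namely the limit of a counter. By Lemma~\ref{lem:extend}, one new vertex can inspect this number modulo a small integer, and append a digit that depends on what it sees. We use this to evaluate the gates one at a time.

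The reduction does not know the final limit, so it cannot read the output by comparing the limit with a precomputed threshold. Instead, we race two identical copies of the counter against each other. The race ends in a tie, and the tie is broken according to the output of the circuit.

\paragraph{Storing the gates.}
Let $p_1<\dots<p_m$ be the first $m$ odd primes, so that $p_m=O(m\log(m+1))$. Let $M=p_1\cdots p_m$, and let $k$ be the number of binary digits of $M$. We say that a positive integer $N$ \emph{stores the first $j$ gates} if, for every $i\in\{1,\dots,m\}$,
\[
p_i\nmid N\quad\Longleftrightarrow\quad i\le j\text{ and $g_i$ evaluates to true}.
\]
In particular, $M$ stores the first $0$ gates. We begin with a counter with limit $M$, as given by Corollary~\ref{cor:counter}.

\paragraph{The gate gadgets.}
Suppose that we have a counter whose limit $N$ stores the first $j-1$ gates, and let $b\in\{0,1\}$ be the value of $g_j$. Let $B=M/p_j$. We aim to change the limit to $2^kN+bB$.

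The number $B$ is odd and $0<B<2^k$, so it can be written as
\begin{equation}
\label{eq:signed}
B=\sum_{i=1}^kc_i2^{k-i}\qquad\text{with }c_i\in\{-1,1\}.
\end{equation}
Indeed, let $\beta_1\cdots\beta_k$ be the $k$-digit binary expansion of $(B+2^k-1)/2$, and set $c_i=2\beta_i-1$.

If $g_j$ is the NAND of $g_a$ and $g_{a'}$, then let $q=p_ap_{a'}$, and define $f:\mathbb Z_q\to\{0,1\}$ so that $f(r)=1$ if and only if $p_a\mid r$ or $p_{a'}\mid r$. If $g_j$ is a constant, then let $q=1$, and let $f$ be that constant. In both cases $f(N\bmod q)=b$.

The gadget for $g_j$ extends the counter $k$ times.
\begin{itemize}
\item The first extension uses the function $r\mapsto c_1f(r)$ on $\mathbb Z_q$.
\item For $i=2,\dots,k$, the $i$th extension uses the function on $\mathbb Z_2$ that maps $0$ to $0$ and $1$ to $c_i$.
\end{itemize}
These functions depend only on the description of the circuit. They do not depend on $N$ or on $b$.

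\begin{lem}
\label{lem:gate}
The limit of the resulting counter stores the first $j$ gates.
\end{lem}

\begin{proof}
Let $N_0=N$, and let $N_i$ be the limit after $i$ extensions. We claim that
\[
N_i=2N_{i-1}+c_ib\qquad\text{for }i=1,\dots,k.
\]
For $i=1$ this follows from Lemma~\ref{lem:extend} and $f(N\bmod q)=b$. If the claim holds for $i-1\ge1$, then $N_{i-1}\bmod2=b$, because $c_{i-1}$ is odd. So Lemma~\ref{lem:extend} gives the claim for $i$.

By~\eqref{eq:signed} we now have $N_k=2^kN+bB$. For $i\ne j$, the prime $p_i$ is odd and divides $B$, so it divides $N_k$ if and only if it divides $N$. The prime $p_j$ divides $N$ but not $B$, so $p_j\nmid N_k$ if and only if $b=1$.
\end{proof}

\paragraph{The race.}
Applying the gadgets for $g_1,\dots,g_m$ in turn gives a counter whose limit $N^*$ stores all $m$ gates. We take two copies of it. The copy $K$ overflows to $t$, the copy $K'$ overflows to $\fail$, and both return to the source $s$. The source is a switching vertex whose order consists of $p_m-1$ blocks $\langle K,K'\rangle$, followed by one block $\langle K',K\rangle$. The whole graph is a path, as shown in Figure~\ref{fig:path}.

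\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,sw/.style={draw,circle,minimum size=0.65cm}]
\node (t) at (-5.6,0) {$t$};
\node[sw] (a) at (-4.2,0) {};
\node (b) at (-2.8,0) {$\cdots$};
\node[sw] (c) at (-1.4,0) {};
\node[sw] (s) at (0,0) {$s$};
\node[sw] (d) at (1.4,0) {};
\node (e) at (2.8,0) {$\cdots$};
\node[sw] (g) at (4.2,0) {};
\node (f) at (5.7,0) {$\fail$};
\draw[->] (a)--(t);
\draw[->] (g)--(f);
\foreach \x/\y in {a/b,b/c,c/s,s/d,d/e,e/g}{
 \draw[->] (\x) to[bend left=20] (\y);
 \draw[->] (\y) to[bend left=20] (\x);}
\draw[dashed] (-4.75,-0.6) rectangle (-0.85,0.6);
\draw[dashed] (0.85,-0.6) rectangle (4.75,0.6);
\node at (-2.8,0.9) {$K$};
\node at (2.8,0.9) {$K'$};
\end{tikzpicture}
\caption{The zero-player construction. In each counter, the gadgets of later gates lie closer to $s$.}
\label{fig:path}
\end{figure}

\begin{lem}
\label{lem:race}
The token reaches $t$ if and only if $g_m$ evaluates to true.
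\end{lem}

\begin{proof}
Each block in the order of $s$ enters each of the two counters once. So the first $N^*-1$ blocks are completed, and the play ends with an overflow of the counter that comes first in block number $N^*$. This counter is $K$ if and only if $p_m\nmid N^*$, which holds if and only if $g_m$ is true.
\end{proof}

The game has $O(mk)$ vertices, where $k=O(m\log(m+1))$, and every switching order has length at most $3p_m^2$. So it has polynomial size when written explicitly.

It remains to check that the reduction runs in logarithmic space. The primes and the moduli have $O(\log(m+1))$ bits, so the primes can be found by trial division, and the functions $f$ can be evaluated directly. The only large numbers that we need are $M$ and the numbers $(M/p_j+2^k-1)/2$. The product of a list of binary integers can be computed in logarithmic space~\cite{CDL01,HAB02}, as can a sum, and logspace functions are closed under composition. With Lemma~\ref{lem:binary}, we obtain our second main result.

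\begin{thm}
\label{thm:phard}
Deciding the winner of an explicit zero-player RSG is \cP-hard under logspace reductions, even if the graph is a path. The same lower bound holds for binary games on general graphs, that is, for \textsc{Arrival}.
\end{thm}

\subsection{Succinct zero-player games are in \cP}

Fan and Kim~\cite{FK26} solve explicit games with a number of operations that is proportional to the total length of the switching orders. We follow their algorithm and their analysis. The one additional observation is that the length of an order can be replaced by its number of runs.

We first turn every vertex with no path to $t$ into a sink, which does not change the winner. Let $U$ be the set of non-sink vertices, and assume that $s\in U$. The play is now finite. Otherwise, the vertices visited infinitely often would form a nonempty subset of $U$ that is closed under successors, although each of them has a path to $t$. Let $\ell_v=|\ord(v)|$. The play never repeats a state, so it has at most $\Lambda=|U|\prod_{v\in U}\ell_v$ steps. We set $\lambda=1-1/(2\Lambda)$, and note that $\lambda$ has polynomially many bits.

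\paragraph{Discounted flows.}
A \emph{rule} is a continuous map $\rho:\mathbb R_{\ge0}\to\mathbb R_{\ge0}^V$ that is nondecreasing in each coordinate, and such that the coordinates of $\rho(\xi)$ sum to $\xi$. Write $\|\cdot\|$ for the $\ell_1$ norm, and $\pi$ for the projection onto the coordinates in $U$. Given a rule $\rho_v$ for each $v\in U$, and $\alpha\in[0,1]$, consider the equation
\begin{equation}
\label{eq:flow}
y=\alpha e_s+\lambda\,\pi\sum_{v\in U}\rho_v(y_v),\qquad y\in\mathbb R_{\ge0}^U.
\end{equation}
Every rule satisfies $\|\rho(\xi)-\rho(\xi')\|=|\xi-\xi'|$. So the right-hand side is a monotone $\lambda$-contraction, and the equation has a unique solution. This solution satisfies $\|y\|\le1/(1-\lambda)=2\Lambda$.

The \emph{exact rule} $r_v$ is defined as follows. For an integer $\xi$, the vector $r_v(\xi)$ counts how many of the first $\xi$ departures from $v$ go to each vertex. Between integers we interpolate linearly. Let $x$ be the solution of~\eqref{eq:flow} for the exact rules and $\alpha=1$.

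\begin{lem}
\label{lem:decode}
Let $z=\sum_{v\in U}r_v(x_v)$. The token reaches $t$ if and only if $z_t>0$.
\end{lem}

\begin{proof}
Let $u_v$ be the number of departures from $v$ in the play. Then $u=e_s+\pi\sum_vr_v(u_v)$. So the right-hand side of~\eqref{eq:flow} maps the box $[0,u]$ into itself, and hence $x\le u$. It follows that $z$ vanishes at every sink other than the one where the play ends.

On the other hand, $\|z\|=\|x\|=1+\lambda\|\pi z\|$, and $\|\pi z\|\le\|x\|\le\Lambda$. So the sink coordinates of $z$ sum to $\|z\|-\|\pi z\|=1-(1-\lambda)\|\pi z\|\ge1/2$.
\end{proof}

\paragraph{Hybrid rules.}
A \emph{period} of $v$ is an interval $[j\ell_v,(j+1)\ell_v]$ with $j\in\mathbb N$. The \emph{averaged rule} $\xi\mapsto(\xi/\ell_v)\,r_v(\ell_v)$ agrees with $r_v$ at the endpoints of every period. Given a finite set $W_v$ of periods, the \emph{hybrid rule} $r_v^W$ equals $r_v$ on the periods in $W_v$, and equals the averaged rule elsewhere. Let $y^W$ be the solution of~\eqref{eq:flow} for the hybrid rules and $\alpha=1$.

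Suppose that $\ord(v)$ has $k_v$ runs. The exact rule is affine along each run, no matter how long that run is. Hence $r_v^W$ has at most $|W_v|(k_v+1)+1$ affine pieces. These pieces, and the value of $r_v$ at any rational point, can be computed in polynomial time from the succinct representation.

\begin{lem}
\label{lem:hybrid}
The vector $y^W$ can be computed exactly, in time polynomial in the size of the succinct game and the binary encoding of $W$.
\end{lem}

\begin{proof}
We follow the solution of~\eqref{eq:flow} as $\alpha$ increases from $0$ to $1$, starting from $y=0$. At the current point, select for each $v$ the piece of $r_v^W$ that contains $y_v$, taking the piece on the right if $y_v$ is a breakpoint. On the selected pieces the equation reads $y=\alpha e_s+\lambda(Ay+c)$, where $A$ is nonnegative and has column sums at most $1$. So $I-\lambda A$ has a nonnegative inverse, and the solution
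\[
(I-\lambda A)^{-1}(\alpha e_s+\lambda c)
\]
is affine and nondecreasing in $\alpha$. By uniqueness, it is the solution of~\eqref{eq:flow} for as long as it stays in the selected pieces. We increase $\alpha$ until it equals $1$ or some coordinate reaches the right end of its piece, and then we repeat.

Each step other than the last moves some vertex to a later piece, so there are polynomially many steps. The point at which a step ends is determined by a linear system that depends only on the selected pieces. So all numbers have polynomially many bits.
\end{proof}

\begin{lem}[Fan and Kim~\cite{FK26}]
\label{lem:missing}
If $y^W\ne x$, then there is a vertex $v$ such that $x_v$ and $y^W_v$ lie in the interior of the same period, and this period is not in $W_v$.
\end{lem}

\begin{proof}
Write $y=y^W$, and suppose that there is no such vertex. Then, for each $v$, either a multiple of $\ell_v$ lies weakly between $x_v$ and $y_v$, or both numbers lie in one period of $W_v$. In both cases the vectors $r_v(x_v)$ and $r_v^W(y_v)$ are comparable coordinatewise, so their distance is $|x_v-y_v|$. Subtracting the equations for $x$ and $y$ gives $\|x-y\|\le\lambda\|x-y\|$, and so $x=y$.
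\end{proof}

\paragraph{The algorithm.}
We start with $W_v=\emptyset$ for all $v$. In each iteration we compute $y^W$ and test whether it satisfies~\eqref{eq:flow} for the exact rules and $\alpha=1$. If it does, then $y^W=x$, and Lemma~\ref{lem:decode} gives the winner. If it does not, then we add a period containing $y^W_v$ to $W_v$, for every $v$.

Each $x_v$ lies in the interior of at most one period. By Lemma~\ref{lem:missing}, every unsuccessful iteration adds this period for some vertex that did not yet have it. So there are at most $|U|+1$ iterations. Since $\|y^W\|\le2\Lambda$, the endpoints of the added periods have polynomially many bits, and each iteration takes polynomial time by Lemma~\ref{lem:hybrid}. Together with Theorem~\ref{thm:phard}, this completes the classification.

\begin{thm}
\label{thm:inp}
Deciding the winner of an explicit or succinct zero-player RSG is \cP-complete.
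\end{thm}

\section{Further work}
\label{sec:fw}

In Theorem~\ref{thm:two} each player owns one vertex, but the out-degree of that vertex grows with the input. Replacing it by a binary tree gives out-degree two, at the cost of many vertices. We do not know whether the problem remains \EXPTIME-hard when each player owns a single vertex of out-degree two.

There is a similar trade-off in Theorem~\ref{thm:phard}, which applies to paths with polynomially long orders and to general graphs with orders of length two. Is the problem \cP-hard on paths whose orders have bounded length?

Finally, two gaps remain for games with random vertices~\cite{Web22}. With no players, deciding whether the value exceeds $1/2$ is $\mathtt{PP}$-hard and in \PSPACE. With both players, it is now known to be \EXPTIME-hard, while the upper bound is $\mathtt{NEXPTIME}\cap\mathtt{coNEXPTIME}$.

\end{document}
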